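# Fixed plurisubharmonic barriers: short proofs of the Forstnerič–Lárusson tameness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič and Lárusson proved that tameness of a family of Stein structures passes to $G$-bundles and to hypersurface complements. We give elementary proofs. In each case we write down one function, independent of the parameter, that is plurisubharmonic for all nearby complex structures. The maximum principle then bounds the hulls. The method also shows that tameness passes to arbitrary Stein open subsets.

## 1. Introduction

Let $T$ be a topological space and fix an arbitrary point $0\in T$. For smooth complex structures on a manifold, $J_t\to J_0$ means $C^2$ convergence on compact sets as $t\to0$. We write $\widehat K_t$ for the $J_t$-holomorphic hull of a compact set $K$, and "psh" for plurisubharmonic.

A family of Stein structures with $J_t\to J_0$ is *tame at $0$* if, for every compact $K$ and every open $V\supset\widehat K_0$, we have $\widehat K_t\subset V$ for $t$ near $0$. A family is *tame* if it is tame at every point [FS]. We prove the two main theorems of [FL] in the following pointwise form.

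**Theorem A** ([FL, Theorem 3.6]). *Let $(X,J_t)$ be tame at $0$. Let a complex Lie group $G$ act holomorphically and effectively on a complex manifold $F$, and let $\pi:E\to X$ be a smooth $G$-bundle with fibre $F$. Let $\tilde J_t\to\tilde J_0$ be Stein structures making $E$ a holomorphic $G$-bundle over $(X,J_t)$. Then $(E,\tilde J_t)$ is tame at $0$.*

**Theorem B** ([FL, Theorems 4.2 and 4.3]). *Let $(X,J_t)$ be tame at $0$, and let $H\subset X$ be a closed submanifold that is a $J_t$-complex hypersurface for every $t$. Then the Stein family $(X\setminus H,J_t)$ is tame at $0$.*

### Previous proofs

The only earlier proofs I know are those of [FL]. Both rest on a parametric version [FS, Theorem 3.1] of Hamilton's global Newlander–Nirenberg theorem [Ha]. That result in turn rests on the stability of the $\bar\partial$-Neumann problem.

The proof for bundles also uses Grauert's Oka principle, tameness and homotopy invariance of pullback bundles, two characterisations of tameness from [FS], and a Runge argument. The proof for complements also uses the Docquier–Grauert tubular neighbourhood theorem, the Rossi–Rosay local maximum principle, and a gluing construction of exhaustion functions depending on $t$.

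### What is new

Our proofs solve no $\bar\partial$-equation and use no result of [FL] or [FS]. They need only Taylor's formula and two textbook facts about a single Stein manifold, stated in §2. The new ingredients are two barriers independent of $t$:

- For bundles, the barrier is the maximum of one psh exhaustion over a compact set of small displacements of the fibres (§3).
- For complements, it is $e^{C\rho}/|s|^2$, where $s$ defines $H$ (§4).

Sections 3 and 4 are independent of each other. Theorem A needs no assumption on $T$, whereas [FL] takes $T$ locally compact Hausdorff. Section 5 is a supplement. It extends Theorem B to all Stein open subsets, including complements of singular hypersurfaces, and proves the projective theorem sketched in [FL].

### On the statement of Theorem A

In [FL], the structures $\tilde J_t$ are supplied by Grauert's theorem, and they are Stein because the action is assumed to be "good". Grauert's theorem determines each $\tilde J_t$ only up to a smooth gauge transformation. A continuous choice must therefore be understood, as it is in [FL, Problem 3.1] and in the definition of tameness.

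Without this the assertion is false. On the trivial $(\mathbb C,+)$-bundle over $\mathbb C$, declare $z$ and $w-a(t)(1-|z|^2)$ to be holomorphic coordinates. The hull of $\{|z|=1,\ w=0\}$ is then $\{|z|\le1,\ w=a(t)(1-|z|^2)\}$. It is upper semicontinuous in $t$ only if $a$ is continuous.

Theorem A covers every continuous choice, so it contains [FL, Theorem 3.6] whichever choice is meant. The construction of the family is a separate statement [FL, Proposition 3.5], which we discuss in the appendix.

## 2. Barriers

Let $Y$ be a Stein manifold and $K\subset Y$ a compact set. We use two standard facts.

**(F1)** For every open $V\supset\widehat K$ there is a smooth strictly psh exhaustion $\psi$ of $Y$ with $\psi<0$ on $K$ and $\psi>0$ outside $V$ [Hö, Theorem 5.1.6].

**(F2)** Every continuous psh function on $Y$ has the same maximum on $\widehat K$ as on $K$. (See [Hö, Theorem 5.2.10]; continuous functions reduce to smooth ones by [Ri].)

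**Lemma 1.** *If $u$ is continuous and psh near $\widehat K$, then $\max_{\widehat K}u=\max_Ku$.*

*Proof.* Choose an open $V\supset\widehat K$ that is relatively compact in the domain of $u$. Add a constant so that $u>0$ on $\overline V$. Take $\psi$ from (F1), and take $C>0$ with $C\psi>u$ on $\partial V$. The function equal to $\max(u,C\psi)$ on $V$ and to $C\psi$ elsewhere is continuous and psh on $Y$. It equals $u$ on $K$ and is at least $u$ on $\widehat K$. Apply (F2). ∎

**Lemma 2.** *Let $\tilde J_t\to\tilde J_0$ be Stein structures on a manifold $Y$. Either of the following conditions implies tameness at $0$.*

*(a) For each compact $K\subset Y$, the hulls $\widehat K_t$ lie in one compact set for $t$ near $0$.*

*(b) There are a family $(X,J_t)$, tame at $0$, and a map $\pi:Y\to X$, holomorphic for every $t$, such that each open $\Omega\Subset X$ has a barrier. A **barrier** is a continuous function $u$ on $\pi^{-1}(\Omega)$ that is $\tilde J_t$-psh for all $t$ near $0$ and whose sublevel sets are relatively compact in $Y$.*

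*Proof.* (a) Given an open $V\supset\widehat K_0$, take $\psi$ from (F1) for $\tilde J_0$. For $t$ near $0$, the function $\psi$ is strictly $\tilde J_t$-psh near the compact set containing the hulls. Lemma 1 gives $\psi<0$ on $\widehat K_t$, so $\widehat K_t\subset V$.

(b) For some $\Omega\Subset X$ and all $t$ near $0$, we have $\pi(\widehat K_t)\subset\widehat{\pi(K)}_t\subset\Omega$. Lemma 1 gives $\widehat K_t\subset\{u\le\max_Ku\}$, so (a) applies. ∎

Criterion (a) is due to Forstnerič and Sigurðardóttir [FS, Proposition 5.3].

We write the Levi form of a real function $g$ as
$$\mathcal L_Jg(\xi)=-d(dg\circ J)(\xi,J\xi).$$
In holomorphic coordinates it equals $4\sum g_{j\bar k}\xi_j\bar\xi_k$. It depends continuously on the $1$-jet of $J$.

## 3. Bundles

Let $p:(Q,I)\to(X,J)$ be a holomorphic submersion. Call a set $W\subset Q$ *$I$-swept* if through every point of $W$ there passes a local holomorphic section of $p$ with values in $W$. The key observation is that a suitable ball bundle remains swept when the complex structure is perturbed.

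**Lemma 3.** *Let $p:(N,I_N)\to X$ be a holomorphic vector bundle over a Stein manifold, and let $\Omega\Subset X$ be open. There is a Hermitian metric on $N$ such that*
$$B=\{v\in N|_\Omega:|v|\le1\}$$
*is $I$-swept for every complex structure $I$ near $\overline B$ that is sufficiently $C^1$-close to $I_N$ on $\overline B$ and makes $p$ holomorphic for some complex structure on $X$.*

*Proof.* Multiply any Hermitian metric by $e^{-C\rho}$, where $\rho$ is smooth and strictly psh on $X$. Put $g(v)=\log|v|^2$ for $v\ne0$. Cover $\overline\Omega$ by finitely many compact sets, each lying in a chart with a holomorphic trivialisation $(z,v)$. Fix $C$ so large that $z\mapsto g(z,v)$ has negative definite Levi form on these sets for every $v\ne0$. This is possible by compactness, since that form depends on $v$ only through its direction.

Let $S$ be the unit sphere bundle over $\overline\Omega$. For $q\in S$, consider the condition

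$(\ast)$ *there is an $I$-complex subspace $L\subset\ker dg_q$, complementary to $\ker dp_q$, on which $\mathcal L_Ig$ is negative definite.*

**The condition holds for $I_N$.** Let $q=(z_0,v_0)$. For a complex linear form $\ell$,
$$g\bigl(z,e^{\ell(z-z_0)}v_0\bigr)=2\operatorname{Re}\ell(z-z_0)+g(z,v_0).$$
Choose $\ell$ so that the right side has a critical point at $z_0$. Its Levi form there is negative definite. Take $L$ to be the tangent space at $q$ of the section $z\mapsto e^{\ell(z-z_0)}v_0$.

**The condition is open.** Since $dg\ne0$, the complex hyperplane $\ker dg_q\cap I\ker dg_q$ varies continuously with $(q,I)$. When $(q,I)$ is perturbed, project a complex basis of $L$ into this hyperplane and take its $I$-complex span. The new subspace is close to $L$, so transversality and negativity persist. Since $S$ is compact, $(\ast)$ holds on all of $S$ when $I$ is $C^1$-close to $I_N$.

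**The condition gives sections.** At an interior point of $B$, any sufficiently small local section will do. Let $q\in B\cap S$. Choose $I$-holomorphic coordinates $(z,w)$ centred at $q$ such that $p(z,w)=z$, $L=\{dw=0\}$ and $dg_q=\operatorname{Re}dw_1$. Taylor's formula gives
$$g=\operatorname{Re}\bigl(w_1+a(z)\bigr)+\lambda(z)+O\bigl(|z|^3+|z||w|+|w|^2\bigr),$$
where $a$ is a holomorphic quadratic form and $\lambda$ is a negative definite Hermitian form. On the section $w=(-a(z),0,\dots,0)$ we have $g=\lambda(z)+O(|z|^3)\le0$ for small $z$. This section therefore lies in $B$. ∎

### Proof of Theorem A

**Step 1: the space of displacements.** Write $E=P\times_GF$, where $P$ is the principal bundle. Let $J_t^P$ be the complex structure on $P$ that induces $\tilde J_t$.

Since the action is effective, there are points $f_1,\dots,f_k\in F$ such that no nonzero element of the Lie algebra of $G$ vanishes at all of them. The map $P\to E^k$, $a\mapsto([a,f_j])_j$, is then an immersion. It is holomorphic for every $t$, so $J^P_t\to J^P_0$.

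Let $Q=(P\times P)/G$, with $G$ acting diagonally. Give $Q$ the complex structure $I_t$ induced by $J_t^P\times J_0^P$, so that $I_t\to I_0$. Sending $[a,b]$ to the base point of $a$ defines a holomorphic submersion $p:(Q,I_t)\to(X,J_t)$.

A point $q=[a,b]$ maps the fibre $E_{p(q)}$ into $E$ by
$$q\cdot[a,f]=[b,f].$$
A local $I_t$-holomorphic section $\sigma$ of $p$ is locally of the form $[a(x),b(x)]$, where $a$ is $(J_t,J^P_t)$-holomorphic and $b$ is $(J_t,J^P_0)$-holomorphic. Hence
$$y\mapsto\sigma(\pi(y))\cdot y\quad\text{is $(\tilde J_t,\tilde J_0)$-holomorphic.}\tag{1}$$
The identity maps $[a,a]$ form an $I_0$-holomorphic section $\Delta\subset Q$.

**Step 2: a swept tube.** Let $N=\ker dp|_\Delta$, a holomorphic vector bundle over $(X,J_0)$. Given $\Omega\Subset X$, take $B\subset N$ from Lemma 3. Let $\exp$ be the exponential map of the fibres of $p$ for some Riemannian metric on $Q$. For small $r>0$, the map $\kappa_r(v)=\exp(rv)$ is a fibre-preserving diffeomorphism from a neighbourhood of $\overline B$ onto an open subset of $Q$.

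Take local $I_0$-holomorphic coordinates $(z,w)$ with $p(z,w)=z$ and $\Delta=\{w=0\}$. Let $(z,v)$ be the induced coordinates on $N$. Then $\exp(z,v)=(z,v+O(|v|^2))$. So the $\kappa_r^*I_0$-holomorphic coordinates $(z,\,r^{-1}w\circ\kappa_r)$ converge smoothly to $(z,v)$ as $r\to0$. Therefore
$$\kappa_r^*I_0\to I_N\quad\text{in $C^1(\overline B)$ as $r\to0$.}\tag{2}$$
Fix a sufficiently small $r$. By (2), Lemma 3 applies to $\kappa_r^*I_t$ for all $t$ near $0$. For these $t$, the set $W=\kappa_r(B)$ is $I_t$-swept.

**Step 3: the barrier.** Let $\varphi$ be a continuous $\tilde J_0$-psh exhaustion of $E$. For $y\in\pi^{-1}(\Omega)$ put
$$u(y)=\max\{\varphi(q\cdot y):q\in W,\ p(q)=\pi(y)\}.$$
In a local unitary frame of $N$, this is a maximum over a fixed closed ball, so $u$ is continuous. Since $W$ contains the identity maps over $\Omega$, we have $u\ge\varphi$. Thus the sublevel sets of $u$ are relatively compact in $E$.

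Let $t$ be as in Step 2. Given $y_0$, choose $q$ attaining the maximum, and choose a local $I_t$-holomorphic section $\sigma$ through $q$ with values in $W$. By (1), the function $y\mapsto\varphi(\sigma(\pi(y))\cdot y)$ is $\tilde J_t$-psh near $y_0$. It is at most $u$, with equality at $y_0$. Hence $u$ satisfies the sub-mean value inequality on small $\tilde J_t$-holomorphic discs centred at $y_0$.

So $u$ is $\tilde J_t$-psh and is a barrier. Lemma 2(b) completes the proof. ∎

## 4. Hypersurface complements

### Proof of Theorem B

The manifolds $(X\setminus H,J_t)$ are Stein [GR, p. 129]. Fix an open $\Omega\Subset X$ and a Riemannian metric on $X$. Let $s$ be a $J_0$-holomorphic section of a Hermitian line bundle with divisor $H$, and let $\rho$ be smooth and strictly $J_0$-psh on $X$. The $J_0$-Levi form of $\log|s|^2$ extends smoothly across $H$. So, for large $C$, the function
$$h=C\rho-\log|s|^2$$
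satisfies $\mathcal L_{J_0}h(\xi)\ge|\xi|^2$ on $\overline\Omega\setminus H$.

We show that $u=e^h$ is a barrier on $\Omega\setminus H$ for the inclusion $X\setminus H\to X$. Its sublevel sets are relatively compact in $X\setminus H$. Its Levi form is $\mathcal L_{J_t}u=u\Lambda_t$, where
$$\Lambda_t(\xi)=-d(dh\circ J_t)(\xi,J_t\xi)+dh(\xi)^2+dh(J_t\xi)^2.\tag{3}$$
On each compact subset of $\overline\Omega\setminus H$ we have $\Lambda_t>0$ for $t$ near $0$. It remains to treat finitely many closed polydiscs whose interiors cover $H\cap\overline\Omega$.

On such a polydisc, take $J_0$-holomorphic coordinates $(z,w)$ with $H=\{w=0\}$. Then $h=f-\log|w|^2$ with $f$ smooth. Off $H$, put
$$\theta=dw/w,\qquad\|\xi\|=|\xi|+|\theta(\xi)|.$$
We have $dh=df-2\operatorname{Re}\theta$, and for some $c>0$,
$$\Lambda_0(\xi)\ge|\xi|^2+4|\partial f(\xi)-\theta(\xi)|^2\ge c\|\xi\|^2.\tag{4}$$

Let $A=J_t-J_0$, and let $\varepsilon\le1$ be its $C^2$ norm on the polydisc. In the following estimates, tensors are measured using $\|\cdot\|$, and constants are independent of $t$ and of the point. Smooth forms and $\theta$ are $O(1)$, while $dw=O(|w|)$.

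Both structures preserve $TH$, so the form $\beta=dw\circ A$ vanishes on $TH$. Hence so does $d\beta$. Each term of $\beta$ or $d\beta$ therefore either contains $dw$ or $d\bar w$, or has a coefficient vanishing on $w=0$. It follows that $\beta$ and $d\beta$ are $O(\varepsilon|w|)$, and so
$$\theta\circ A=\frac\beta w=O(\varepsilon),\qquad d(\theta\circ A)=\frac{d\beta-\theta\wedge\beta}{w}=O(\varepsilon).$$
Thus $A$, $dh\circ A$ and $d(dh\circ A)$ are $O(\varepsilon)$. On the other hand, $J_0$, $dh$ and $d(dh\circ J_0)=d(df\circ J_0)$ are $O(1)$. Substituting $J_t=J_0+A$ in (3) gives
$$\Lambda_t(\xi)=\Lambda_0(\xi)+O(\varepsilon)\|\xi\|^2.$$
By (4), $\Lambda_t$ is positive definite for $t$ near $0$. So $u$ is a barrier, and Lemma 2(b) applies. ∎

**Moving hypersurfaces.** In [FL, Theorem 4.2] the hypersurfaces are $H_t=\Theta_t(H)$ for a continuous family of diffeomorphisms $\Theta_t$ of $X$, and $X\setminus H$ carries the structures $\Theta_t^*J_t$. The $\Theta_t^*J_t$-hull of $K$ in $X$ is $\Theta_t^{-1}\bigl(\widehat{\Theta_t(K)}_t\bigr)$. Since $\Theta_t^{\pm1}\to\Theta_0^{\pm1}$ locally uniformly, these hulls lie in one compact set for $t$ near $0$. So $(X,\Theta_t^*J_t)$ is tame at $0$ by Lemma 2(a), and Theorem B applies to it.

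## 5. Two supplements

The following extension of Theorem B appears to be new. In particular, it allows $H$ to be singular.

**Theorem C.** *Let $(X,J_t)$ be tame at $0$, and let $D\subset X$ be an open set that is $J_t$-Stein for every $t$. Then $(D,J_t)$ is tame at $0$.*

*Proof.* Let $K\subset D$ be compact, and let $K'_t$ be its hull in $(D,J_t)$. Choose $\Omega\Subset X$ with $K'_t\subset\widehat K_t\subset\Omega$ for $t$ near $0$. Repeat Step 2 of §3 with $Q=X\times X$, $I_t=J_t\times J_t$, the first projection $p$, and the diagonal $\Delta$.

In the coordinates $(z,v)$, write
$$\exp^*I_t-\exp^*I_0=\begin{pmatrix}a_t&0\\ b_t&c_t\end{pmatrix}.$$
The entries tend to $0$ in $C^2$. Moreover $b_t(z,0)=0$, because $\Delta$ is now complex for every $t$. The entries of $\kappa_r^*I_t-\kappa_r^*I_0$ are $a_t(z,rv)$, $r^{-1}b_t(z,rv)$ and $c_t(z,rv)$. They therefore tend to $0$ in $C^1$, uniformly for small $r$. By (2) and Lemma 3, there are $r_0>0$ and a neighbourhood $T_0$ of $0$ such that $W_r=\kappa_r(B)$ is $I_t$-swept for all $t\in T_0$ and $0<r\le r_0$. The same is trivially true for $r=0$.

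For $M\subset\Omega$, put $W_r(M)=\{y:(x,y)\in W_r\text{ for some }x\in M\}$. Shrink $r_0$ and $T_0$ so that $W_{r_0}(K)\subset D$ and $K'_t\subset\Omega$ for $t\in T_0$. Fix such a $t$ and a continuous $J_t$-psh exhaustion $\varphi$ of $D$. Let $m$ be the maximum of $\varphi$ on $W_{r_0}(K)$.

The set $R=\{r\in[0,r_0]:W_r(K'_t)\subset D\}$ contains $0$ and is open in $[0,r_0]$. For $r\in R$, the function $x\mapsto\max_{W_r(\{x\})}\varphi$ is continuous and $J_t$-psh near $K'_t$, exactly as in Step 3. Lemma 1 gives $W_r(K'_t)\subset\{\varphi\le m\}$. This is a compact subset of $D$ independent of $r$, so $R$ is also closed. Hence $r_0\in R$.

It follows that the sets $K'_t\subset\Omega$, for $t\in T_0$, stay a fixed positive distance from $X\setminus D$. Lemma 2(a) applies. ∎

**Theorem D** ([FL, Theorem 4.7]). *Let $H_t=\Theta_t(H)$ be complex hypersurfaces in $\mathbb{CP}^n$, where $\Theta_t$ is a continuous family of diffeomorphisms of $\mathbb{CP}^n$. Their complements, identified with $\mathbb{CP}^n\setminus H$ by $\Theta_t$, form a tame Stein family.*

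*Proof.* The complements are affine, hence Stein. Let $Z_t\subset\mathbb C^{n+1}$ be the cone over $H_t$. Its complement is a domain of holomorphy, so $-\log\operatorname{dist}(z,Z_t)$ is psh there [Hö, Theorem 2.6.5]. Put $\delta_t([z])=\operatorname{dist}(z,Z_t)/|z|$. Then $-\log\delta_t$ is psh on $\mathbb{CP}^n\setminus H_t$.

Let $d_t=\delta_t\circ\Theta_t$. By (F2), the hull of a compact set $K\subset\mathbb{CP}^n\setminus H$ lies in $\{d_t\ge\min_Kd_t\}$. We have $d_t\to d_0$ uniformly, and $d_0$ vanishes exactly on $H$. So Lemma 2(a) applies. ∎

## Appendix: choosing representatives

Nothing above depends on this appendix. It records that, for a $C^\infty$-continuous Stein family $J_t$, the convergence hypothesis of Theorem A can always be arranged at any given parameter $0$. The argument makes precise the normalisation used in [FL]. I claim no simplification of it, and I do not prove that one choice is continuous on all of $T$ at once.

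*Given any holomorphic principal bundle structures $J_t^P$ on $P$ over $J_t$, there are smooth gauge transformations $\gamma_t$ with $\gamma_t^*J_t^P\to J_0^P$.*

*Proof.* Exhaust $X$ by regular sublevel sets $\Omega_1\Subset\Omega_2\Subset\cdots$ of a smooth strictly $J_0$-psh exhaustion. Fix $k$. For $t$ near $0$, the set $\Omega_{k+1}$ is $J_t$-Stein, and there are $(J_t,J_0)$-holomorphic embeddings $\Omega_{k+1}\to X$ that converge smoothly to the inclusion [FS, Theorem 3.1]. Lift them to $P$ by parallel transport along short geodesics, and pull back $J_0^P$. For $t$ in a neighbourhood $T_k$ of $0$, this gives a holomorphic structure on $P|_{\Omega_{k+1}}$ over $J_t$ within $1/k$ of $J_0^P$ in $C^k$, measured by a fixed $G$-invariant metric.

Over a Stein base, every topological isomorphism of holomorphic principal bundles is homotopic to a holomorphic one [Gr]. So this structure equals $\gamma^*J_t^P$ for a gauge transformation $\gamma$ over $\Omega_{k+1}$ that is homotopic to the identity. Cutting off a smooth homotopy gives a global gauge transformation $\gamma_{t,k}$ equal to $\gamma$ over $\Omega_k$.

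Take the $T_k$ decreasing. Put $\gamma_t=\gamma_{t,k}$ on $T_k\setminus T_{k+1}$, and $\gamma_t=\mathrm{id}$ outside $T_1$. If $t$ lies in every $T_k$, then $J_t=J_0$, and [Gr] gives $\gamma_t$ with $\gamma_t^*J_t^P=J_0^P$. ∎

## Sources of ideas

Taking maxima of a psh function over small displacements is a classical regularisation device, used for example by Kiselman and Demailly. The last step of Lemma 3 is the usual Levi polynomial construction, and (2) is deformation to the normal bundle. The proofs of Theorems C and D follow the Cartan–Thullen and Oka principle that taking hulls preserves distance to the boundary. Levi form estimates near almost complex submanifolds, for functions with poles of the opposite sign to that in §4, appear in [Ro].
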